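\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\clC}{\mathcal C}
\newcommand{\clG}{\mathcal G}
\newcommand{\clK}{\mathcal K}
\newcommand{\clL}{\mathcal L}
\newcommand{\clO}{\mathcal O}
\newcommand{\clS}{\mathcal S}
\newcommand{\clV}{\mathcal V}
\newcommand{\clY}{\mathcal Y}
\newcommand{\MM}{\mathfrak M}
\newcommand{\sfS}{\mathsf S}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
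\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Twisted stable maps to gerbes]{Twisted stable maps to gerbes:\\ structure of moduli spaces in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Andreini, Jiang and Tseng showed that the moduli stack of genus $0$ twisted stable maps to a root gerbe over a smooth projective variety $X$ is a root gerbe over a stack built from the moduli of stable maps to $X$. We construct the moduli stack in every genus, for every gerbe with finite structure group and arbitrary band, and we study when it is a root gerbe. For root gerbes this holds in all genera if there is a marked point, and without marked points we find the sharp numerical condition. For other gerbes we give a criterion in terms of integral Hodge classes of degree four. For every $\mu_r$-gerbe over a simply connected surface we compute the exact order of the obstruction, for marked curves of large degree and genus with arbitrary monodromy.
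\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A gerbe $\clG\to X$ with finite structure group $G$ is locally the product of $X$ with $BG$, so it is among the simplest targets of orbifold Gromov-Witten theory \cite{AGV}. Much of the interest in these targets comes from the decomposition conjecture of \cite{HHPS}. Work on that conjecture has centered on the morphism
\begin{equation}\label{natural}
\clK_{g,n}(\clG,\beta)\to \overline M_{g,n}(X,\beta)
\end{equation}
from twisted stable maps to $\clG$ to stable maps to $X$. This morphism is the subject of the present paper.

Andreini, Jiang and Tseng \cite{AJT1} determined (\ref{natural}) when $g=0$ and $\clG=\sqrt[r]{\clL/X}$ is a root gerbe, or a product of root gerbes, extending a result of Bayer and Cadman \cite{BC} on $B\mu_r$. Their Theorem 3.19 says that the locus $\clK_{0,n}(\clG,\beta)^{\vec g}$ with monodromies $\vec g$ at the marked points is a $\mu_r$-gerbe over a stack obtained from $\overline M_{0,n}(X,\beta)$ by taking roots along the boundary. Their Theorem 3.20 says that this gerbe is again a root gerbe.

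In higher genus the same authors showed, for abelian banded gerbes, that (\ref{natural}) is \'etale once the twisted curve is remembered \cite{AJT2}. Tang and Tseng \cite{TT} treated all banded gerbes, also over Deligne-Mumford stacks. These papers compute degrees, which is what Gromov-Witten invariants require; they do not identify the moduli stack. Finer descriptions are known for the target $BG$ \cite{ACV} and for roots of a line bundle \cite{Ch}, \cite{CF}, \cite{HO}.

Our first result, Theorem \ref{structure}, removes the restrictions on the genus and on the gerbe from the first theorem of \cite{AJT1}. For any finite $G$ and any band, (\ref{natural}) factors as
$$\clK_{g,n}(\clG,\beta)\to P\to N\to \overline M_{g,n}(X,\beta),$$
where the three arrows are a gerbe, a logarithmic root stack and a finite flat cover. They are described through the action of Dehn twists on a finite set of topological liftings.

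The second theorem of \cite{AJT1} leads to a harder question. Let $\clG$ be banded by $\mu_r$. We call the order of the Brauer class of $\clK_{g,n}(\clG,\beta)^{\vec g}\to P^{\vec g}$ its \emph{period}; the period is $1$ exactly for root gerbes. Let $\clG=\sqrt[r]{\clL/X}$. If $n\geq1$ the period is $1$ in every genus, and Theorem \ref{class} names the line bundle. If $n=0$ the period divides
$$\gcd(r,\ k+1-g,\ 2g-2),\qquad k=\frac1r\int_\beta c_1(\clL),$$
and this bound is attained for all $r$, $g$ and $k$ modulo $r$ (Theorem \ref{unmarked}). In particular the marked point used in the construction of \cite{AJT1} is needed, even in genus $0$.

The moduli stack is often a root gerbe when $\clG$ is not. Theorem \ref{hodge} produces line bundles on it from integral Hodge classes in $H^4(\clG,\bbZ)$, for any finite $G$. For example, let $X$ be a surface, or a threefold with $h^{2,0}=0$ and torsion free $H_1$, and let $\beta$ have order $r$ in $H_2(X,\bbZ/r)$. Then the components without stacky marked points are root gerbes for \emph{every} $\mu_r$-gerbe (Corollary \ref{primitive}).

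Our main result, Theorem \ref{surface}, gives the exact period for every $\mu_r$-gerbe over a simply connected surface, for all $n\geq 1$ and all $\vec g$, once $\beta$ is sufficiently ample and $g$ is at least the arithmetic genus of $\beta$. If $[\clG]$ is the reduction of the integral class $rB$, if $\clG$ has period $p$, and if all monodromies are trivial, the answer is
$$\gcd\bigl(p,\ \operatorname{div}\beta,\ 2B\cdot\beta\bigr),$$
where $\operatorname{div}\beta$ is the divisibility of $\beta$ in $H_2(X,\bbZ)$. We do not obtain an exact formula for other $X$, for nonabelian $G$, or for general gerbes when $n=0$. In those cases we only have the bounds described above.

Several ideas are borrowed. The local analysis in Section \ref{sec:moduli} follows \cite{ACV} and \cite{Ol}, and the use of curves twisted to a fixed order follows Chiodo \cite{Ch}. The number $\gcd(k+1-g,2g-2)$ goes back to Mestrano and Ramanan \cite{MR}, and Theorem \ref{unmarked} rests on the work of Melo and Viviani \cite{MV}; see also \cite{ERW}. Transgression of degree four classes along smooth curves is classical \cite{De}, \cite{FQ}. Related obstruction classes have been studied for principal bundles \cite{FV}, cyclic covers \cite{Lo} and twisted sheaves \cite{Yo}.

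Section \ref{sec:pre} fixes notation. Section \ref{sec:moduli} contains the structure theorem and the results on root gerbes. Section \ref{sec:hodge} treats Hodge classes, and Section \ref{sec:surface} treats surfaces. Appendix \ref{app} supplies a fact about universal Picard stacks.

\subsection*{Conventions}
The ground field is $\bbC$, and $X$ is a connected smooth projective variety. Cohomology with constant coefficients is that of the associated analytic stack, while $H^2(-,\bbG_m)$ is \'etale cohomology. We identify $\mu_r$ with $\bbZ/r$ through $\exp(2\pi\sqrt{-1}/r)$. A class in $H^2(-,\bbQ)$ is \emph{algebraic} if it is a rational multiple of the Chern class of an algebraic line bundle. Twisted curves are balanced, and $\mu_r$-gerbes are banded.

\section{Preliminaries}\label{sec:pre}

\subsection{Twisted stable maps}
Let $G$ be a finite group and let $\epsilon:\clG\to X$ be a $G$-gerbe, that is, a stack which is \'etale locally on $X$ the product with $BG$. We abbreviate
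$$\clK=\clK_{g,n}(\clG,\beta),\qquad M=\overline M_{g,n}(X,\beta).$$
Both are proper Deligne-Mumford stacks \cite{AV}. An object of $\clK$ is a twisted curve $\clC$, with marked gerbes $\sigma_i$ and coarse curve $(C,D_1,\dots,D_n)$, together with a representable lifting $\tilde f:\clC\to\clG$ of a stable map $f:C\to X$. We write $ev_i:M\to X$ for the evaluation maps and $\bbL_i$ for the cotangent line bundles on $M$. If $\sigma_i$ has order $r_i$, then its normal bundle identifies it with the gerbe of $r_i$-th roots of $\bbL_i^{-1}$ \cite[Section 4.2]{AGV}.

Suppose that $G$ is abelian and $\clG$ is banded. Then $\tilde f|_{\sigma_i}$ gives an injection $\mu_{r_i}\to G$, and the image $g_i$ of the standard generator is the \emph{monodromy} at $\sigma_i$. Fixing $\vec g=(g_1,\dots,g_n)$ defines an open and closed substack $\clK^{\vec g}\subset\clK$.

\subsection{Root gerbes and weights}\label{sec:weights}
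Let $Z$ be a finite abelian group and let $\clY\to Y$ be a $Z$-banded gerbe over a connected algebraic stack. The \emph{weight} of a class in $H^2(\clY,\bbZ)$ is its restriction to a fiber, an element of $H^2(BZ,\bbZ)=\Hom(Z,\bbC^*)$. For the Chern class of a line bundle, this is the character by which $Z$ acts on the bundle. The Leray spectral sequences for $\bbZ$ and $\bbG_m$ give two facts.
\begin{itemize}
\item $H^2(Y,\bbZ)$ is the subgroup of classes of weight zero.
\item A character $\chi$ is the weight of a line bundle if and only if $\chi_*[\clY]=0$ in $H^2(Y,\bbG_m)$.
\end{itemize}
By the Kummer sequence, $\clY$ is a fiber product of root gerbes if and only if every character is the weight of a line bundle.

\begin{defn}
The \emph{Brauer class} of a $\mu_r$-gerbe $\clY\to Y$ is the image of $[\clY]$ in $H^2(Y,\bbG_m)$. Its order is the \emph{period} of $\clY$. Here $Y$ need not be connected.
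\end{defn}

So the period divides $m$ if and only if $\clY$ carries a line bundle of weight $m$.

\subsection{Logarithmic geometry and twisted curves}\label{sec:log}
Let $\MM$ and $\MM^{tw}$ be the stacks of prestable and of twisted curves, and put $M^{tw}=M\times_\MM\MM^{tw}$. Let $R$ be the strict henselization of $M$ at a stable map with $s$ nodes, and let $t_1,\dots,t_s\in R$ be their smoothing parameters. Fix orders at the marked points and orders $d=(d_1,\dots,d_s)$ at the nodes. By Olsson \cite{Ol}, the corresponding point of $M^{tw}\times_M\Spec R$ has the open neighborhood
\begin{equation}\label{chart}
[\Spec R_d/\mu_d],\qquad R_d=R[t_1^{1/d_1},\dots,t_s^{1/d_s}],\quad \mu_d=\prod_j\mu_{d_j}.
\end{equation}
The group $\mu_d$ acts on the twisted curve by ghost automorphisms. On the chart $[\{xy=0\}/\mu_{d_j}]$ of the $j$-th node these are $(x,y)\mapsto(\zeta x,y)$.

Borne and Vistoli \cite{BV} attach a \emph{root stack} to a fine saturated log structure on a stack $N$ and a Kummer extension of its characteristic sheaf. In a chart $Q\subset Q'$ it is
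\begin{equation}\label{rootstack}
\bigl[\,N\times_{\Spec\bbC[Q]}\Spec\bbC[Q']\ \big/\ \Hom(Q'^{gp}/Q^{gp},\bbC^*)\,\bigr].
\end{equation}
For a simple extension of free monoids this is the construction of Matsuki and Olsson \cite{MO}. Taking invariants in (\ref{rootstack}) shows that the log structure of $N$ and the Kummer extension are the direct images of the log structure of the root stack and of its characteristic sheaf. Hence a log stack over $N$ which has the form (\ref{rootstack}) \'etale locally is a root stack globally.

\section{Moduli of twisted stable maps to gerbes}\label{sec:moduli}

\subsection{Topological liftings}
Fix a stable map $f:C\to X$ with $s$ nodes. Replacing each node by an annulus gives a closed oriented surface $\overline\Sigma$ of genus $g$, with a map $\overline\Sigma\to C$ collapsing the annuli. Let $\Sigma\subset\overline\Sigma$ be the complement of the marked points.

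\begin{defn}
$\sfS(f)$ is the finite set of isomorphism classes of liftings of $\Sigma\to X$ to $\clG$.
\end{defn}

Unless $\Sigma$ is a sphere, the gerbe defines an extension of $\pi_1(\Sigma)$ by $G$, and $\sfS(f)$ is the set of its splittings up to conjugation by $G$. A lifting $\xi$ has a monodromy in $G$, defined up to conjugacy, around each puncture and each annulus. Let $d_j(\xi)$ be its order around the $j$-th annulus. The Dehn twists in the annuli commute with $\Sigma\to X$, so $\bbZ^s$ acts on $\sfS(f)$. Let $\Gamma_\xi\supset\bigoplus_jd_j(\xi)\bbZ$ be the stabilizer of $\xi$, and set
$$Q_\xi=\{q\in\bbQ_{\geq0}^s\mid q\cdot\Gamma_\xi\subset\bbZ\},\qquad Q'_\xi=\bigoplus_j\frac1{d_j(\xi)}\bbN.$$
Thus $\bbN^s\subset Q_\xi\subset Q'_\xi$.

\begin{lem}\label{liftings}
Let $\clC$ be the twisted curve over $C$ with orders $r_i$ at the marked points and $d_j$ at the nodes. Then $\Sigma\to C$ lifts to $\clC$. Pullback is an equivalence from liftings of $\clC\to X$ to those liftings of $\Sigma\to X$ whose monodromies have orders dividing $r_i$ and $d_j$. Representable liftings correspond to exact orders. Up to an overall sign, the surjection $\bbZ^s\to\mu_d$ takes Dehn twists to ghost automorphisms.
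\end{lem}

\begin{proof}
The connected $d_j$-fold cover of a neighborhood of the $j$-th annulus collapses equivariantly onto the germ $\{xy=0\}$. This defines $\Sigma\to\clC$. The equivalence is a local statement on $C$, so we may take the gerbe to be trivial. Near a special point of order $d$ the functor is then the inclusion $[\Hom(\mu_d,G)/G]\to[\Hom(\bbZ,G)/G]$, and representability means that $\mu_d\to G$ is injective. Finally, a Dehn twist lifts to a homeomorphism of the $d_j$-fold cover which is the identity on one side of the annulus and a rotation by $\pm2\pi/d_j$ on the other.
\end{proof}

\subsection{Gerbe structures}
Let $e$ be the exponent of $G$. Let $M^{(e)}\subset M^{tw}$ be the open substack where all nodes and marked points have order $e$. It is the $e$-th root stack of $M$ along the boundary. Let $\clS$ be the sheaf on $M^{(e)}$, in the analytic topology, associated with the presheaf of isomorphism classes of liftings of the universal map $\clC\to X$ to $\clG$. Representability is not required here. The fibers of $\clC$ are compact, so a lifting on one fiber extends uniquely to nearby fibers. By Lemma \ref{liftings} the stalk of $\clS$ at $f$ is $\sfS(f)$.

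\begin{thm}\label{structure}
Let $\clG\to X$ be any $G$-gerbe, and let $g,n\geq0$. The morphism $\clK\to M$ factors canonically as
$$\clK\overset{t}{\longrightarrow}P\overset{u}{\longrightarrow}N\overset{v}{\longrightarrow}M,$$
with the following properties.
\begin{enumerate}
\item $\clS\to M^{(e)}$ is a finite \'etale cover, and $N$ is the relative coarse moduli space of $\clS$ over $M$. The morphism $v$ is finite and flat, of degree $|\sfS(f)|$ at $f$. Over the strict henselization $R$ at $f$,
$$N\times_M\Spec R=\coprod_{\xi\in\sfS(f)/\bbZ^s}\Spec\bigl(R\otimes_{\bbC[\bbN^s]}\bbC[Q_\xi]\bigr).$$
\item $u$ is a root stack, with charts $Q_\xi\subset Q'_\xi$.
\item $t$ is a gerbe with finite \'etale relative inertia, and its fiber at $\xi$ is $B\Aut(\xi)$. If $G$ is abelian and $\clG$ is banded, then $t$ is banded by $G$.
\end{enumerate}
\end{thm}

\begin{proof}
The fiber of $\clK\to M^{tw}$ over a family $(\clC\to T,f)$ is the stack of representable sections of $\clC\times_X\clG\to\clC$. Sections of an \'etale morphism extend uniquely over nilpotent thickenings, and representability is tested on geometric points. So $\clK\to M^{tw}$ is \'etale.

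Its relative inertia $\mathcal A$ is the sheaf of fiberwise sections of the finite \'etale group scheme $\underline{\Aut}(\tilde f)\to\clC$. The stack $\underline{\Aut}(\tilde f)$ is proper and flat over $T$ with reduced fibers, so its Stein factorization is finite \'etale over $T$. Sections are the connected components of degree one over $\clC$, and these form an open and closed part of the Stein factorization. Hence $\mathcal A$ is finite \'etale over $\clK$. Let $P$ be the rigidification of $\clK$ by $\mathcal A$ \cite[Theorem A.1]{AOV}. Then $P$ is proper, $t:\clK\to P$ is a gerbe, and $P\to M^{tw}$ is representable and \'etale. In the abelian banded case $\mathcal A=G$, since twisted curves are connected. This proves (3).

By Lemma \ref{liftings}, the points of $P$ over $f$ are the orbits of $\bbZ^s$ on $\sfS(f)$. So $P\to M$ is proper and quasi-finite, and its relative coarse moduli space $N$ is finite over $M$. Since $R$ is henselian, $P\times_M\Spec R$ is a disjoint union of stacks $P_\xi$ with one closed point each. Put $d=d(\xi)$. Then $P_\xi$ maps to the open substack (\ref{chart}) by a morphism which is representable, \'etale and proper. As $R_d$ is strictly henselian, this finite \'etale cover is determined by its closed fiber, which is the orbit of $\xi$ as a $\mu_d$-set. Therefore
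\begin{equation}\label{localP}
P_\xi=\Bigl[\Spec R_d\ \Big/\ \bigl(\Gamma_\xi/\textstyle\bigoplus_jd_j\bbZ\bigr)\Bigr].
\end{equation}
The ring of invariants is $R\otimes_{\bbC[\bbN^s]}\bbC[Q_\xi]$. It is free over $R$ on the monomials $t^q$ with $q\in Q_\xi\cap[0,1)^s$. Their number is $[\bbZ^s:\Gamma_\xi]$, the size of the orbit. This gives the assertions on $v$. With the log structure pulled back from $\MM^{tw}$, the stack (\ref{localP}) has the form (\ref{rootstack}), which proves (2).

Finally let $P^{(e)}\to P$ be the Matsuki-Olsson root stack with indices $e/d_j$. It carries a curve twisted to order $e$ together with a fiberwise isomorphism class of liftings. This gives a map $P^{(e)}\to\clS$ over $M^{(e)}$. By (\ref{localP}), the part of $P^{(e)}$ over $P_\xi$ is $[\Spec R_{(e,\dots,e)}/(\Gamma_\xi/e\bbZ^s)]$. So $P^{(e)}\to M^{(e)}$ is finite \'etale, the map to $\clS$ is bijective on stalks, and the relative coarse moduli space of $P^{(e)}$ is $N$.
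\end{proof}

\begin{cor}\label{abelian}
Let $G$ be abelian, written additively, and let $\clG$ be banded. Then $\clK^{\vec g}$ is empty unless
\begin{equation}\label{admissible}
\sum_ig_i=\langle[\clG],\beta\rangle.
\end{equation}
If (\ref{admissible}) holds, then $N^{\vec g}\to M$ has degree $|G|^{2g}$. Orient the edges of the dual graph, and let $h_j\in G$ be the monodromy of $\xi$ at the $j$-th node. Then $\Gamma_\xi$ consists of the $m\in\bbZ^s$ for which the cochain $(m_jh_j)_j$ is a coboundary.
\end{cor}

\begin{proof}
Liftings with monodromies $\vec g$ are the trivializations of a gerbe on $\overline\Sigma$ of class $f^*[\clG]-\sum g_i[D_i]$. They exist exactly when (\ref{admissible}) holds, and their isomorphism classes then form a torsor under $H^1(\overline\Sigma,G)$. The element $m$ translates $\xi$ by $\pm(m_jh_j)_j$, viewed in the first cohomology of the dual graph, which injects into $H^1(\overline\Sigma,G)$.
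\end{proof}

We call $\vec g$ \emph{admissible} if it satisfies (\ref{admissible}). For $g=0$ we get $N^{\vec g}=M$ and $Q_\xi=\bbN^s$, so $P^{\vec g}$ is the stack $P_n^{\vec g}$ of \cite{AJT1}. For $\clG=B\mu_r$ the description of $\Gamma_\xi$ agrees with that of the ghost automorphisms in \cite{CF}.

\subsection{Root gerbe structures}

\begin{thm}\label{class}
Let $G$ be abelian, let $\clG$ be banded, and let $n\geq1$. For every $g$ and every $i$, the class of $\clK^{\vec g}\to P^{\vec g}$ in $H^2(P^{\vec g},G)$ is
$$ev_i^*[\clG]+g_i\cdot c_1(\bbL_i).$$
In particular, if $G=\mu_r$ and $\clG$ has Brauer class $\alpha$, then $\clK^{\vec g}$ has Brauer class $ev_i^*\alpha$. If $\clG=\sqrt[r]{\clL/X}$ and $g_i=\exp(2\pi\sqrt{-1}\,a_i/r)$, then
$$\clK^{\vec g}\simeq\sqrt[r]{ev_i^*\clL\otimes\bbL_i^{\otimes a_i}\,/\,P^{\vec g}}.$$
\end{thm}

\begin{proof}
Let $\iota:\mu_{r_i}\to G$ send the standard generator to $g_i$, and put $\mathcal R=\sqrt[r_i]{\bbL_i^{-1}/M}$. Let $\mathcal E\to M$ be the stack of morphisms of gerbes $\mathcal R\to ev_i^*\clG$ inducing $\iota$ on bands. It is a $G$-banded gerbe of class $ev_i^*[\clG]-\iota_*[\mathcal R]$, which is the class in the statement. Restricting $\tilde f$ to $\sigma_i$ gives a morphism $\clK^{\vec g}\to P^{\vec g}\times_M\mathcal E$. It is a morphism of gerbes over $P^{\vec g}$ which induces the identity of $G$, so it is an isomorphism.
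\end{proof}

\begin{thm}\label{unmarked}
Let $\clG=\sqrt[r]{\clL/X}$, $n=0$ and $\int_\beta c_1(\clL)=rk$ with $k\in\bbZ$. The period of $\clK\to P$ divides $\gcd(r,k+1-g,2g-2)$. Equality holds if $X$ is a projective space, $\clL=\clO(1)$, $k\geq1$ and $rk\geq2g$.
\end{thm}

\begin{proof}
Let $\pi:\clC\to\clK$ be the universal curve and $\mathcal N=\tilde f^*\clL^{1/r}$ the universal root. By Riemann-Roch \cite[Theorem 7.2.1]{AGV}, the line bundles $\det R\pi_*\mathcal N$ and $\det R\pi_*(\mathcal N\otimes\omega_\pi)$ have weights $k+1-g$ and $k+g-1$. This proves the first assertion.

For the second, let $\mathfrak{Pic}_g^k$ be the smooth stack of smooth curves of genus $g$ with a line bundle $\mathcal N$ of degree $k$. Since $rk\geq 2g$, the bundle $\mathcal N^{\otimes r}$ is globally generated and has no $H^1$. So the locus of smooth curves in $\clK$ is a dense open substack of the vector bundle $\pi_*(\mathcal N^{\otimes r})^{\oplus(\dim X+1)}$ over $\mathfrak{Pic}_g^k$. Take a line bundle of weight $m$ on $\clK$, restrict it to this locus, extend it to the vector bundle, and restrict it to the zero section. We get a line bundle on $\mathfrak{Pic}_g^k$ on which the scalars act with a weight congruent to $m$ modulo $r$. By Proposition \ref{pic} that weight is divisible by $\gcd(k+1-g,2g-2)$.
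\end{proof}

For example, $\clK_{0,0}(\sqrt{\clO(1)/\bbP^2},2)$ has period $2$.

\section{Hodge classes and line bundles}\label{sec:hodge}

\subsection{Integration along twisted curves}
For a family of twisted curves $\pi:\clC\to T$, integration along the coarse curves gives $\pi_*:H^4(\clC,\bbQ)\to H^2(T,\bbQ)$. It does not preserve integrality, because of the stacky nodes. The defect can be corrected by an algebraic class.

\begin{lem}\label{trace}
Let $T$ be a Deligne-Mumford stack of finite type and let $\pi:\clC\to T$ be a twisted curve without stacky marked points. For each $w\in H^4(\clC,\bbZ)$ there is a class $\tr(w)\in H^2(T,\bbZ)$ with the following properties.
\begin{enumerate}
\item $\tr(w)-\pi_*w\in H^2(T,\bbQ)$ is algebraic.
\item Let $Z$ be a finite group, and suppose that $\clC$ pulls back to a product $BZ\times\clC_0$ along $BZ\to T$. Then $\tr(w)|_{BZ}$ is the slant product $w|_{BZ\times\overline\Sigma}/[\overline\Sigma]$, where $\overline\Sigma\to\clC_0$ is as in Lemma \ref{liftings}.
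\end{enumerate}
\end{lem}

\begin{proof}
For a fiber $\clC_0$, the Leray spectral sequence of the map to its coarse curve gives $H^3(\clC_0,\bbZ)=0$ and $H^4(\clC_0,\bbZ)=\bigoplus_jH^4(B\mu_{d_j},\bbZ)$. The total degree $R^2\pi_*\bbZ\to\bbQ$ is evaluation on $\overline\Sigma$, so it takes values in $\bbZ$. Suppose first that $w$ vanishes on every node. Then $w$ comes from a unique class in $H^4(T,\tau_{\leq2}R\pi_*\bbZ)$. Let $\tr(w)$ be its image under
$$\tau_{\leq2}R\pi_*\bbZ\to R^2\pi_*\bbZ[-2]\to\bbZ[-2].$$
This construction commutes with base change and equals $\pi_*$ rationally. Pulling back along $BZ\times\overline\Sigma\to BZ\times\clC_0$ gives (2).

In general $w$ restricts on a node $B\mu_d$ to $\ell x^2$, where $x$ is the Chern class of either branch and $0\leq\ell<d$. The function $\ell$ is locally constant on the singular locus of $\pi$. Let $\mathfrak N$ be the stack of twisted curves with a locally constant integer valued function on the singular locus. It is representable and \'etale over $\MM^{tw}$, so it is smooth, and $\ell$ defines a morphism $T\to\mathfrak N$. The universal curve over $\mathfrak N$ is smooth, and its nodes form a smooth substack of codimension two. Let $\nu$ be the class of this substack, with multiplicities given by the universal function. The normal bundle is the sum of the two branches, so $\nu$ restricts on a node to $-\ell x^2$. Apply the first construction to $w+\nu$. Property (1) holds because $\pi_*\nu$ is the class of a $\bbQ$-divisor on $\mathfrak N$. Property (2) holds because the restriction of $\nu$ to $BZ\times\clC_0$ is pulled back from $\clC_0$.
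\end{proof}

\begin{lem}\label{type}
Let $\pi:C\to M$ be the universal curve and let $w\in H^4(X,\bbQ)$ be a Hodge class. Then $\pi_*f^*w$ maps to zero in $H^2(M^{an},\clO)$.
\end{lem}

\begin{proof}
Consider the complex $\mathcal D=[\clO_C\overset{d}{\to}\omega_\pi]$ in degrees $0$ and $1$. The class $w$ maps to zero in the hypercohomology of $[\clO_X\to\Omega^1_X]$, so $f^*w$ maps to zero in $H^4(C,\mathcal D)$.

We have $R^q\pi_*\mathcal D=0$ for $q>2$, and $R^2\pi_*\mathcal D$ is the cokernel of $R^1\pi_*\clO_C\to R^1\pi_*\omega_\pi=\clO_M$. This map is zero, and the induced map $R^2\pi_*\bbC\to\clO_M$ is a fixed nonzero multiple of the total degree. Indeed both assertions are compatible with base change, so they can be checked on a versal family. There the base is reduced and smooth curves are dense. It follows that
$$H^4(C,\bbC)\to H^2(M,R^2\pi_*\bbC)\to H^2(M,\bbC)\to H^2(M^{an},\clO)$$
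factors through $H^4(C,\mathcal D)$.
\end{proof}

\subsection{A criterion for root gerbes}
Let $\clG$ be any $G$-gerbe and let $Z$ be the group of automorphisms of its identity functor. For a banded gerbe $Z$ is the center of $G$. We have an action $a:BZ\times\clG\to\clG$. Moreover $Z$ acts on every twisted stable map, so $\clK$ is a $Z$-banded gerbe over its rigidification by $Z$. A class in $H^4(\clG,\bbZ)$ is called a Hodge class if its image in $H^4(\clG,\bbQ)=H^4(X,\bbQ)$ is one.

\begin{thm}\label{hodge}
Let $\clK_0$ be a connected component of $\clK$ without stacky marked points. Let $\tilde f$ be a point of $\clK_0$, and let $[\tilde f]\in H_2(\clG,\bbZ)$ be the image of $[\overline\Sigma]$. For every Hodge class $w\in H^4(\clG,\bbZ)$, the character
$$a^*w/[\tilde f]\in H^2(BZ,\bbZ)$$
is the weight of a line bundle on $\clK_0$.
\end{thm}

\begin{proof}
Pull $w$ back to the universal curve and apply Lemma \ref{trace}. The resulting class has the stated weight, and by Lemma \ref{type} it maps to zero in $H^2(\clK_0^{an},\clO)$. By the exponential sequence it is the Chern class of an analytic line bundle. This bundle is algebraic by GAGA for proper Deligne-Mumford stacks \cite{PY}.
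\end{proof}

\begin{cor}\label{primitive}
Let $\clG$ be a $\mu_r$-gerbe with class $b\in H^2(X,\bbZ/r)$. Let $g,n\geq0$ and suppose that all $g_i$ are trivial.
\begin{enumerate}
\item If $y\in H^2(X,\bbZ/r)$ and $y\cup b$ is the reduction of an integral Hodge class, then the period of $\clK^{\vec g}$ divides $\gcd(r,y\cdot\beta)$.
\item Let $X$ be a surface, or a threefold with $h^{2,0}=0$ and $H_1(X,\bbZ)$ torsion free. If $\beta$ has order $r$ in $H_2(X,\bbZ/r)$, then $\clK^{\vec g}$ is a root gerbe over $P^{\vec g}$.
\end{enumerate}
\end{cor}

\begin{proof}
Model $\epsilon:\clG\to X$ by a principal bundle for the topological group $B\mu_r$, so that $\epsilon\circ a=\epsilon\circ pr$, where $pr$ is the projection to $\clG$. Choose cocycles $y$ and $b$, and an integral cocycle $w_0\equiv y\cup b$ representing the Hodge class. The generator of $H^1(B\mu_r,\bbZ/r)$ transgresses to $\pm b$. So there is a cochain $c$ on $\clG$ with $\delta c=\epsilon^*b$ which restricts to a generator on a fiber. Lift $\epsilon^*y\cup c$ to an integral cochain $c'$, and put
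$$w=\frac1r(\epsilon^*w_0-\delta c').$$
This is an integral Hodge class. The difference $a^*w-pr^*w$ is, up to sign, the Bockstein of $y\cup(a^*c-pr^*c)$. The cocycle $a^*c-pr^*c$ vanishes on $pt\times\clG$, so its class is the pullback of a generator of $H^1(B\mu_r,\bbZ/r)$. Hence $a^*w/[\tilde f]=\pm y\cdot\beta$, and (1) follows from Theorem \ref{hodge}.

In (2), all of $H^4(X,\bbZ)$ consists of Hodge classes and $H^5(X,\bbZ)$ is torsion free. So every $y$ satisfies the hypothesis of (1). By duality some $y$ has $y\cdot\beta=1$.
\end{proof}

\begin{rmk}
Both hypotheses on the threefold are needed. Let $S$ be a K3 or an Enriques surface with a $\mu_2$-gerbe of period $2$. Pull the gerbe back to $X=S\times\bbP^1$ and let $\beta=[\bbP^1]$. Then $\clK_{0,0}(\clG,\beta)\to P$ is the given gerbe over $S$.
\end{rmk}

\section{Gerbes over surfaces}\label{sec:surface}

\subsection{The period}
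In this Section $X$ is a simply connected surface and $\clG$ is a $\mu_r$-gerbe. Put $H=H^2(X,\bbZ)$ and let $\NS\subset H$ be the N\'eron-Severi group. Since $H^1(X,\bbZ)=H^3(X,\bbZ)=0$, we have
$$\Br(X)=H_\bbQ/(H+\NS_\bbQ),\qquad \Br(X^J)=\Br(X)^J$$
for any finite set $J$. Choose $B\in\frac1rH$ such that $rB$ reduces to $[\clG]$. The Brauer class $\alpha$ of $\clG$ is the class of $B$. Let $p$ be its order, and choose $b'\in H$ with $b'-pB\in\NS_\bbQ$.

Let $n\geq1$ and let $\vec g$ be admissible. Write $g_i=\exp(2\pi\sqrt{-1}\,\theta_i)$ with $\theta_i=a_i/r$. Then
$$k=B\cdot\beta-\sum_i\theta_i$$
is an integer.

\begin{defn}\label{defI}
$I(\beta,\vec g)\subset\bbZ$ is the group of integers
$$y\cdot\beta+2ck+\sum_il_i,$$
where $y\in H$ and $c,l_1,\dots,l_n\in\bbZ$ satisfy $\theta_i(y+2cB)=l_iB$ in $\Br(X)$ for all $i$.
\end{defn}

The product $\theta_i(y+2cB)$ is formed in $H_\bbQ$. Taking $l_1=p$ shows that $p\in I(\beta,\vec g)$.

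\begin{thm}\label{surface}
Let $n\geq1$ and let $\vec g$ be admissible.
\begin{enumerate}
\item The period of $\clK_{g,n}(\clG,\beta)^{\vec g}$ divides every element of $I(\beta,\vec g)$.
\item There is an ample class $A_0$, depending only on $X$ and $r$, with the following property. If $\beta-A_0$ is nef and $2g-2\geq\beta\cdot(\beta+K_X)$, then the period is the positive generator of $I(\beta,\vec g)$.
\end{enumerate}
\end{thm}

\begin{rmk}
If all $g_i$ are trivial, the generator is $\gcd(p,\operatorname{div}\beta,2B\cdot\beta)$. If the $g_i$ generate $\mu_r$, it is $\gcd(p,\NS\cdot\beta,b'\cdot\beta)$. Indeed in that case the conditions of Definition \ref{defI} say that $\frac1r(y+2cB)=lB$ in $\Br(X)$ and $l_i\equiv a_il \pmod p$, for some integer $l$. They force $p\mid2c$, $y\in\NS+\bbZ b'+rH$ and $\sum l_i\equiv l\,rB\cdot\beta\pmod p$, where $rB\in\NS+\bbZ b'$. Conversely, with all $l_i=0$, they are satisfied by $y\in\NS$ and $c=0$, and by $(y,2c)=(-b',p)$ or $(-2b',2p)$ according to the parity of $p$.

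So the answer does depend on the monodromy. Let $X$ be a K3 surface of Picard number one, let $r=p=2$, and let $\beta$ be a large odd multiple of the polarization with $[\clG]\cdot\beta=0$. For large $g$, the component $\clK_{g,2}(\clG,\beta)^{(1,1)}$ is a root gerbe and $\clK_{g,2}(\clG,\beta)^{(-1,-1)}$ is not.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{surface}(1)]
Topologically, $\clG$ is the gerbe of $r$-th roots of a line bundle with Chern class $rB$. Let $x\in H^2(\clG,\bbZ)$ be the Chern class of the universal root. The class $\tilde f^*x-\sum r_i\theta_i[\sigma_i]$ on the universal twisted curve vanishes on the fibers of the marked gerbes. So it descends to a class $\mu$ on the curve obtained by removing the stack structure at the marked points. It has weight $1$ and degree $k$, and rationally $\mu=f^*B-\sum\theta_iD_i$.

Let $y,c,l_i$ be as in Definition \ref{defI}. Choose $y_i\in H$ with $y_i+l_iB-\theta_i(y+2cB)\in\NS_\bbQ$, and put
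$$\lambda=\tr(\mu\cdot f^*y+c\mu^2)+\sum_i\bigl(l_i\,\mu|_{D_i}+ev_i^*y_i\bigr)\in H^2(\clK^{\vec g},\bbZ).$$
By Lemma \ref{trace}, $\lambda$ has weight $y\cdot\beta+2ck+\sum l_i$. Modulo algebraic classes it equals
$$\pi_*f^*(By+cB^2)+\sum_iev_i^*\bigl(y_i+l_iB-\theta_i(y+2cB)\bigr).$$
The sum is algebraic, and $By+cB^2$ is a Hodge class because $X$ is a surface. As in the proof of Theorem \ref{hodge}, $\lambda$ is the Chern class of a line bundle.
\end{proof}

For part (2) we need a family of stable maps on which there are no further weights. We first study smooth curves with at least three marked points of primitive monodromy, where the cohomology can be computed. We then glue three such curves so that the auxiliary points become nodes. We may assume $p>1$.

\subsection{Auxiliary families}\label{sec:aux}
Fix an ample class $A$, and call $\gamma\in\NS$ \emph{large} if $\gamma-A$ is nef. We take $A$ so positive that every large $\gamma$ separates jets of order $r+1$ at any ten points and satisfies $\gamma\cdot(\gamma+K_X)\geq r^2$. Fix a large $\gamma$.

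For $o\in X$ let $X_o$ be the blowup at $o$, with exceptional curve $E$. Then $\gamma-pE$ is very ample on $X_o$. Let $U$ be the variety of pairs $(o,C)$ with $C\in|\gamma-pE|$ smooth. Let $\pi:C_U\to U$ be the universal curve, $h\geq2$ its genus, and $f:C_U\to X$ the natural map. The variety $U$ is open in a projective bundle over $X$, and $C_U$ is open in a projective bundle over the blowup of $X^2$ along the diagonal. So $\Pic(C_U)$ is generated by $f^*\NS$, $E$ and $\Pic(U)$. By adjunction, $K=c_1(\omega_\pi)$ satisfies
\begin{equation}\label{adjunction}
K\equiv f^*(\gamma+K_X)-(p-1)E\pmod{\Pic(U)}.
\end{equation}
The moving $p$-fold point $o$ will account for the factor $2$ in Definition \ref{defI}.

Let $J$ be a finite set and let $\theta_j=a_j/r$, $j\in J$, where the $a_j$ are integers and \emph{at least three of them are $\pm1$}. Assume that $k_\gamma=B\cdot\gamma-\sum\theta_j$ is an integer. Let $C_U^J$ be the fiber power over $U$. It has diagonals $\Delta_{ij}$ and maps $ev_j$ to $X$, and its universal curve has sections $D_j$. For a class $y$ on $C_U$, let $y_{(j)}$ be its pullback by the $j$-th projection. We omit $f^*$ from the notation.

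On the universal curve over $C_U^J$, form the contracted product of $f^*\clG$ with the gerbe of $r$-th roots of $\clO(-\sum a_jD_j)$. Let $\clV$ be the stack of its fiberwise trivializations. It is a $\mu_r$-gerbe over a variety
$$V=V(\gamma,(a_j)_{j\in J}),$$
and $V\to C_U^J$ is a torsor under $R^1\pi_*\mu_r$. Away from the diagonals, $\clV\to V$ is a pullback of the gerbe $\clK\to P$ for the class $\gamma$ and the monodromies $a_j$. So Theorem \ref{class} shows that $ev_j^*\alpha\in\Br(V)$ is independent of $j$.

As before, the universal curve over $\clV$ has a topological line bundle $\mathcal N$ whose Chern class $\mu$ satisfies $r\mu=rB-\sum a_jD_j$. We obtain integral classes on $\clV$,
$$\mu_j=\mu|_{D_j},\qquad\langle\mu,y\rangle=\pi_*(\mu y),\qquad\eta=c_1(\pi_!\mathcal N)-c_1(\pi_!\clO),$$
where $\pi_!$ is the families index. Their weights are $1$, $\deg y$ and $k_\gamma+1-h$. Rationally $\eta=\frac12\pi_*(\mu^2-\mu K)$.

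Let $V_u\to C^J$ be the fiber of $V$ over a point $u\in U$, and let $q\in H^2(C,\bbZ)$ be the class of a point. Put $\Lambda=\{v\in\bbZ^J\mid\sum\theta_jv_j\in\bbZ\}$. Its dual $\Lambda^\vee$ is generated by the coordinate functions $e_j^*$ and by $\theta=\sum\theta_je_j^*$.

\begin{lem}\label{fiber}
\hfill
\begin{enumerate}
\item $V_u$ is connected, and $H^i(V_u,\bbQ)=H^i(C^J,\bbQ)$ for $i\leq2$.
\item $H_1(V_u,\bbZ)=H_1(C,\bbZ)\otimes\Lambda$. In particular $H^2(V_u,\bbZ)$ is torsion free.
\item The integral classes in the $\bbQ$-span of the $q_{(j)}$ and $\Delta_{ij}$ are generated by
$$q_{(j)},\qquad\Delta_{ij},\qquad\mu_j-\langle\mu,q\rangle,\qquad\eta-(k_\gamma+1-h)\langle\mu,q\rangle.$$
\end{enumerate}
\end{lem}

\begin{proof}
The cover $V_u\to C^J$ is the pullback of multiplication by $r$ on the Jacobian along a translate of $-\sum a_jD_j$. So the direct image of $\bbC$ is the sum of the local systems $\boxtimes_j\chi^{a_j}$ over the characters $\chi$ of $H_1(C,\bbZ/r)$. If $\chi\neq1$, at least three factors are nontrivial, and each of these has cohomology only in degree one. This proves (1).

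Let $\diag:\Lambda\otimes\Lambda\to\bbZ^J$ send $v\otimes v'$ to $(v_jv'_j)_j$. It is surjective. Indeed, given $j$, choose distinct indices $j',j''\neq j$ with $a_{j'},a_{j''}\in\{\pm1\}$. Then $\Lambda$ contains vectors $v\in e_j+\bbZ e_{j'}$ and $v'\in e_j+\bbZ e_{j''}$, and $\diag(v\otimes v')=e_j$.

Write $L=H_1(C,\bbZ)$, with symplectic basis $x_m,x'_m$ for $1\leq m\leq h$, and put $\omega=\sum x_m\wedge x'_m$. Let $\Pi=\pi_1(C)^J$ and $\Pi_1=[\Pi,\Pi]$. Then $\pi_1(V_u)$ is the preimage of $L\otimes\Lambda$ in $\Pi$. It surjects onto each factor of $\Pi$, so $[\pi_1(V_u),\Pi_1]=[\Pi,\Pi_1]$. Since $\Pi_1/[\Pi,\Pi_1]=(\wedge^2L/\bbZ\omega)^J$, the five term exact sequence reads
$$H_2(V_u,\bbZ)\to\wedge^2(L\otimes\Lambda)\overset{\partial}{\to}(\wedge^2L/\bbZ\omega)^J\to H_1(V_u,\bbZ)\to L\otimes\Lambda\to0.$$
Here $\partial$ sends $(x\otimes v)\wedge(x'\otimes v')$ to $(x\wedge x')\diag(v\otimes v')$. It is surjective, which proves (2).

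Let $S_1,\dots,S_h\in\Lambda\otimes\Lambda$ all have the same diagonal $d\in\bbZ^J$. Send $S_m$ to $\wedge^2(L\otimes\Lambda)$ by $v\otimes v'\mapsto(x_m\otimes v)\wedge(x'_m\otimes v')$, and sum over $m$. The sum is killed by $\partial$, so it comes from a $2$-cycle on $V_u$. Let $S\in\operatorname{Sym}^2\Lambda$ be the image of $\sum S_m$. On this cycle $q_{(j)}$ takes the value $d_j$, and $\Delta_{ij}-q_{(i)}-q_{(j)}$ takes the value $-(e_i^*\otimes e_j^*+e_j^*\otimes e_i^*)(S)$. Since $\diag$ is surjective, the pairs $(d,S)$ so obtained are all those with $\diag S=hd$. They form a saturated sublattice of $\bbZ^J\oplus\operatorname{Sym}^2\Lambda$, and they separate the classes in the span considered in (3).

An integral class in this span is an integral linear form on the sublattice, so it extends to $\bbZ^J\oplus\operatorname{Sym}^2\Lambda$. It is therefore an integral combination of the $d_j$ and of symmetric bilinear forms on $\Lambda$. These forms are generated by $\ell\otimes\ell$ and $\ell\otimes\ell'+\ell'\otimes\ell$, where $\ell\neq\ell'$ run through the generators $e_j^*$, $\theta$ of $\Lambda^\vee$. They correspond to pullbacks of the theta class and of the Poincar\'e class under the maps to the Jacobian given by $\clO(D_j)$ and $\mathcal N$. By the K\"unneth decomposition of $D_j$ and $\mu$ on $V_u\times C$, these pullbacks are, up to sign,
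$$hq_{(j)},\quad\eta-(k_\gamma+1-h)\langle\mu,q\rangle,\quad\Delta_{ij}-q_{(i)}-q_{(j)},\quad\mu_j-\langle\mu,q\rangle-k_\gamma q_{(j)}.$$
This proves (3).
\end{proof}

\begin{prop}\label{kernel}
Let $z_j\in\Br(X)$, $j\in J$, satisfy $\sum ev_j^*z_j=0$ in $\Br(V)$. Then there are $y\in H$ and $c,l_j\in\bbZ$ with
$$z_j=l_jB-\theta_j(y+2cB)\ \text{ for all }j,\qquad y\cdot\gamma+2ck_\gamma+\sum_jl_j\equiv0\pmod p.$$
\end{prop}

\begin{proof}
\emph{Step 1: a pencil.} Choose a general point $o$ and a general pencil in $|\gamma-pE|$. Let $U_0\subset U$ be the affine curve of its smooth members, and let $C_0$, $V_0$ be the restrictions of $C_U$, $V$ to it. We use Nori's lemma \cite[Lemma 1.5]{No}: for a smooth surjection of smooth connected varieties with connected fibers and simply connected base, the fundamental group of a general fiber surjects onto that of the total space. Applied to $U\to X$, and combined with Zariski's theorem on general lines, it shows that $\pi_1(U_0)\to\pi_1(U)$ is surjective.

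Since $b_1(X_o)=0$, the vanishing cycles of the pencil span $H^1(C,\bbQ)$. They are conjugate up to sign, and the monodromy is absolutely irreducible \cite[Chapter 3]{Vo}. It follows that the singular members are irreducible, and that the invariant part of $H^2(C^J,\bbQ)$ is spanned by the $q_{(j)}$ and $\Delta_{ij}$.

Put $\bbH=H^2(C_0,\bbZ)$ and $H'=H^2(X_o,\bbZ)=H\oplus\bbZ E$. Let $\widetilde X$ be the blowup of $X_o$ at the base points of the pencil. The kernel of $H^2(\widetilde X,\bbZ)\to\bbH$ is generated by the class of a fiber. The cokernel embeds in the first homology of the singular fibers. Hence $H'\subset\bbH$, and $\bbH/H'$ is torsion free. A base point gives a class $q\in\bbH$ of degree one. As $H^2(U_0,-)=0$, the classes of degree zero form the group $\bbH^0=H^1(U_0,R^1\pi_*\bbZ)$. The Leray spectral sequence and Lemma \ref{fiber}(1) give
\begin{equation}\label{slots}
H^2(V_0,\bbQ)=\bigoplus_j(\bbH_\bbQ)_{(j)}\oplus\bigoplus_{i<j}\bbQ\Delta_{ij}.
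\end{equation}

\emph{Step 2: algebraic classes.} By Lemma \ref{fiber}(1), $H^2(V,\bbQ)=H^2(C_U^J,\bbQ)$, and taking norms shows that the algebraic classes correspond. A line bundle on $C_U^J$ defines an endomorphism of the generic Jacobian for each pair $i<j$. These commute with monodromy, so they are integers. After subtracting diagonals, the bundle is an external product on the geometric generic fiber, and a power of it is an external product on the generic fiber. So the algebraic classes on $V$ are spanned by
\begin{equation}\label{algebraic}
\NS_{(j)},\qquad E_{(j)},\qquad\Delta_{ij},\qquad\Pic(U).
\end{equation}

\emph{Step 3: integral classes over the pencil.} Lift the $z_j$ to $H_\bbQ$. By the Kummer sequence there is $\lambda\in H^2(V,\bbZ)$ such that $\lambda-\sum ev_j^*z_j$ is algebraic. The restriction of $\lambda$ to a fiber is a combination of the classes of Lemma \ref{fiber}(3), and these extend to $V_0$ by means of $q\in\bbH$. After subtracting them we are left, by Lemma \ref{fiber}(2), with an element of $H^1(U_0,R^1\pi_*\bbZ\otimes\Lambda^\vee)=\bbH^0\otimes\Lambda^\vee$. This group is generated by the classes $y_{(j)}$ and $\langle\mu,y\rangle$ with $y\in\bbH^0$. Therefore $\lambda$ agrees over $U_0$ with a class
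\begin{equation}\label{lambda}
\lambda'=\sum_j(y_j)_{(j)}+\sum_{i<j}n_{ij}\Delta_{ij}+\sum_jl_j\mu_j+\langle\mu,y\rangle+c'\eta,
\end{equation}
where $y,y_j\in\bbH$ and $n_{ij},l_j,c'\in\bbZ$. Since $\lambda$ has weight zero,
\begin{equation}\label{weightzero}
\deg y+c'(k_\gamma+1-h)+\sum_jl_j\equiv0\pmod r.
\end{equation}
Substitute $\mu=B-\sum\theta_jD_j$ in (\ref{lambda}) and compare the $j$-th components in (\ref{slots}). By (\ref{adjunction}) and (\ref{algebraic}),
\begin{equation}\label{component}
z_j\equiv y_j+l_jB-\theta_j(y+c'B)\pmod{\NS_\bbQ+\bbQ E}.
\end{equation}
For an index with $a_j=\pm1$ this gives $y\in H'+r\bbH$. Over $U_0$ we have $\langle\mu,ry''\rangle=-\sum a_jy''_{(j)}$ for $y''\in\bbH$, so we may assume $y\in H'$. Then (\ref{component}) gives $y_j\in H'$ for all $j$.

\emph{Step 4: the parity of $c'$.} Now (\ref{lambda}) defines a class of weight zero over all of $U$, that is, a class $\lambda'\in H^2(V,\bbZ)$. The difference $\lambda-\lambda'$ vanishes on $V_0$. Restriction from $U$ to $U_0$ is injective on $H^0$ and $H^1$ of any local system, so $\lambda-\lambda'$ is the pullback of a class $\lambda_U\in H^2(U,\bbZ)$.

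Write $y=y_0+mE$ with $y_0\in H$, and view $o$ as a morphism $U\to X$. The divisor $E\subset C_U$ has degree $p$ over $U$, and $f=o\circ\pi$ on it. So $\pi_*(B\cdot E)=p\,o^*B$. The classes in $\pi_*f^*H^4(X,\bbQ)$ are algebraic. Using (\ref{adjunction}) and (\ref{component}) we find, modulo algebraic classes,
$$\lambda'\equiv\sum_jev_j^*z_j+\Bigl(mp+c'\,\frac{p(p-1)}2\Bigr)o^*B.$$
Thus $\lambda_U+(mp+c'p(p-1)/2)\,o^*B$ becomes algebraic on $V$. It is then algebraic on $U$, as one sees by multiplying with a power of a relatively ample class and pushing forward. So $c'p(p-1)/2$ kills $o^*\alpha$. The map $o^*:\Br(X)\to\Br(U)$ is injective, and therefore $c'(p-1)$ is even.

If $p$ is even, then $c'$ is even. If $p$ and $c'$ are both odd, replace $(y_0,c')$ by $(y_0-pb',c'+p^2)$. This preserves (\ref{component}), and it preserves (\ref{weightzero}) modulo $p$. So we may write $c'=2c$. By (\ref{adjunction}), $2h-2\equiv\gamma\cdot(\gamma+K_X)\pmod p$. The Proposition follows with $y_0-c(\gamma+K_X)$ in the role of $y$.
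\end{proof}

Fix a subset $J^\circ\subset J$ with at most eight elements. Let $V^\circ\subset V$ be the open set where $o$ and the points $ev_j$, $j\in J^\circ$, are pairwise distinct. For $J'\subset J^\circ$ let $F_{J'}\subset X^{J'}$ be the configuration space of distinct points. Its complement has codimension two, so it is simply connected.

\begin{lem}\label{irreducible}
The morphism $V^\circ\to F_{J'}$ is smooth and surjective, with irreducible geometric generic fiber. If at least three indices $j\notin J'$ have $a_j=\pm1$, then every geometric fiber is irreducible and has no nonconstant rational map to an abelian variety.
\end{lem}

\begin{proof}
Since $\gamma$ is large, the members of $|\gamma-pE|$ through at most eight distinct points other than $o$ form a linear system of the expected dimension, and its general member is smooth. So the image of $V^\circ$ in $C_U^J$ is smooth over $F_{J'}$, with nonempty connected fibers. By Nori's lemma the connected cover $V^\circ$ stays connected over a general fiber.

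For the second assertion fix a point of $F_{J'}$. Let $U'$ be the variety of pairs $(o,C)$ with $C$ passing through the given points and $o$ different from them. The fiber is open in a variety which is smooth and proper over $U'$, and whose fibers are covers of $C^{J\setminus J'}$. By the proof of Lemma \ref{fiber}(1), these covers are connected and have the same $H^1(-,\bbQ)$ as $C^{J\setminus J'}$. The universal curve over $U'$ is birational to a projective bundle over $X^2$. By the global invariant cycle theorem \cite[Chapter 4]{Vo}, $\pi_1(U')$ has no invariants in $H^1(C,\bbQ)$. So a map to an abelian variety factors through $U'$. As $U'$ is birational to a projective bundle over $X$, the map is constant.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{surface}(2)]
Put $A_0=(2r^2+1)A$, $\gamma_2=\gamma_3=r^2A$ and $\gamma_1=\beta-\gamma_2-\gamma_3$. The three classes $\gamma_i$ are large. Let $J_2$ and $J_3$ be sets of four elements, and let $(a_j)$ be $(1,1,-1,-1)$ on each. Put
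$$J=\{1,\dots,n+1\}\sqcup J_2\sqcup J_3,$$
with the given $a_1,\dots,a_n$ and with $a_{n+1}=0$. Define
$$V_1=V(\gamma_1,(a_j)_{j\in J}),\qquad V_i=V(\gamma_i,(-a_j)_{j\in J_i})\quad(i=2,3).$$
The corresponding integers $k_\gamma$ are congruent to $k$, $0$, $0$ modulo $r$.

Let $\Bbbk_i$ be the function field of $X^{J_i}$ and let $\Bbbk$ be that of $X^{J_2}\times X^{J_3}$. Let $Y_1,Y_2,Y_3$ be smooth projective models over $\Bbbk$ of the generic fibers of $V_1$, $V_2\times X^{J_3}$ and $X^{J_2}\times V_3$. For $i=2,3$ we take $Y_i$ to be defined over $\Bbbk_i$. By Lemma \ref{irreducible} all three are geometrically irreducible. Let $\Bbbk'$ be the function field of $Y=Y_1\times_\Bbbk Y_2\times_\Bbbk Y_3$.

\emph{Step 1: a point of $P^{\vec g}$.} Over $\Bbbk'$ we have three pointed curves mapping to $X$. Glue the first to the second at the points indexed by $J_2$, and to the third at those indexed by $J_3$. The result has class $\beta$. Its genus is six more than the sum of the three genera, and this is at most the arithmetic genus of $\beta$. If it is less than $g$, attach a fixed contracted curve at the point $n+1$ to reach genus $g$. Otherwise forget that point. We obtain a $\Bbbk'$-point of $M$.

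Consider the liftings which have the isomorphism classes given by $V_1,V_2,V_3$ on the three curves and are constant on the contracted one. They exist, because the monodromies on the two branches of each node are opposite. Two of them differ by elements of $\mu_r$ at the eight glued nodes. The monodromy at each of these nodes generates $\mu_r$, so they form a single orbit under Dehn twists. By Theorem \ref{structure} they define a geometric point of $N^{\vec g}$. It is Galois invariant, hence defined over $\Bbbk'$. The nodes are rational, so the log structure at this point has constant characteristic, and it splits by Hilbert's Theorem 90. The origin in the chart (\ref{rootstack}) then gives a $\Bbbk'$-point of $P^{\vec g}$.

Let $m$ be the period of $\clK^{\vec g}$ and fix $j_0\in J_2$. By Theorem \ref{class}, the class $m\,ev_1^*\alpha=m\,ev_{j_0}^*\alpha$ vanishes in $\Br(\Bbbk')$.

\emph{Step 2: separating the factors.} The kernel of $\Br(\Bbbk)\to\Br(\Bbbk')$ is the image of $\Pic(Y_{\bar\Bbbk})^{\mathrm{Gal}}$ under the Hochschild-Serre boundary map. By the theorem of the cube, the quotient of $\Pic(Y_{\bar\Bbbk})$ by $\bigoplus_i\Pic(Y_{i,\bar\Bbbk})$ is
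$$\bigoplus_{i<i'}\Hom_{\bar\Bbbk}(\operatorname{Alb}Y_i,\Pic^0Y_{i'}).$$
This group has no Galois invariants. Indeed $\Pic^0Y_{i'}$ is defined over $\Bbbk_{i'}$. A nonzero homomorphism over $\Bbbk$ would give a nonconstant rational map to it, over $\Bbbk_{i'}$, from the generic fiber of $V_1\to X^{J_{i'}}$ if $i=1$, or from $V_2\times\Spec\Bbbk_3$ if $i=2$. Lemma \ref{irreducible} excludes both, with $J'=J_{i'}$ and $J'=\emptyset$ respectively.

Moreover, for $i=2,3$ every $\Bbbk$-point of the Picard scheme of $Y_i$ is defined over $\Bbbk_i$, because $X^4$ has trivial Albanese variety. We conclude that
\begin{equation}\label{sum}
m\,ev_{j_0}^*\alpha=z^{(1)}+z^{(2)}+z^{(3)}\quad\text{in }\Br(\Bbbk),
\end{equation}
where $z^{(i)}$ vanishes in the function field of $V_i$, and $z^{(i)}\in\Br(\Bbbk_i)$ for $i=2,3$.

These classes are unramified. Let $D\subset X^{J_2}$ be a prime divisor. Apply Lemma \ref{irreducible} to $V_1$ with $J^\circ=J_2\cup J_3$. The preimage $D'$ of $D$ in $V_1^\circ$ is reduced, has geometrically irreducible generic fiber over $D$, and dominates $X^{J_3}$. On $V_1$ we have $z^{(2)}=m\,ev_{j_0}^*\alpha-z^{(3)}$, which is unramified along $D'$. So the residue of $z^{(2)}$ along $D$ vanishes in $\bbC(D')$. As $\bbC(D)$ is algebraically closed in $\bbC(D')$, the residue is zero. By purity $z^{(2)}\in\Br(X)^{J_2}$. In the same way $z^{(3)}\in\Br(X)^{J_3}$, and so $z^{(1)}\in\Br(X)^{J_2\cup J_3}$.

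\emph{Step 3: conclusion.} Apply Proposition \ref{kernel} to the class $z^{(1)}+m(ev_1^*\alpha-ev_{j_0}^*\alpha)$ on $V_1$. We get $y$, $c$ and $(l_j)_{j\in J}$ with
\begin{equation}\label{final}
y\cdot\beta+2ck+\sum_{j\in J}l_j\equiv0\pmod p.
\end{equation}
For $i=2,3$, apply it also to $z^{(i)}$ on $V_i$. Since $\sum_{j\in J_i}\theta_j=0$, and since $\gamma_i$ and $k_{\gamma_i}$ are divisible by $r$, the four components of $z^{(i)}$ add up to zero in $\Br(X)$.

By (\ref{sum}), the class on $V_1$ is $m\,ev_1^*\alpha-z^{(2)}-z^{(3)}$. Adding its components over $J_i$ gives $\sum_{j\in J_i}l_j\equiv0\pmod p$. Its component $n+1$ gives $l_{n+1}\equiv0\pmod p$. Its first $n$ components say that $y$, $c$ and $(l_1-m,l_2,\dots,l_n)$ satisfy the conditions of Definition \ref{defI}. By (\ref{final}), the resulting element of $I(\beta,\vec g)$ is congruent to $-m$ modulo $p$. Hence $m\in I(\beta,\vec g)$, and by part (1) it is the positive generator.
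\end{proof}

\appendix

\section{Weights on universal Picard stacks}\label{app}

\begin{prop}\label{pic}
Let $g\geq0$ and $k\geq1$. The weight with which the scalars act on a line bundle over $\mathfrak{Pic}_g^k$ is divisible by $\gcd(k+1-g,2g-2)$.
\end{prop}

\begin{proof}
For $g\geq3$, \cite[Theorem A]{MV} states that the Picard group is generated by the determinants of cohomology of $\omega_\pi$, $\mathcal N$ and $\mathcal N\otimes\omega_\pi$. Their weights are $0$, $k+1-g$ and $k+g-1$.

For $g\leq2$ put $d=\gcd(k+1-g,2g-2)$. It suffices to find one pair $(C,\mathcal N)$ for which the scalars $\mu_d$ lie in the commutator subgroup of $\Aut(C,\mathcal N)$. For $g=1$ we have $d=k$, and $\mu_k$ is the commutator subgroup of the theta group of $\mathcal N$. For $g=0$ or $2$ we may assume that $k$ is odd, so that $d=2$. If $g=0$, the perfect group $SL_2$ acts on $(\bbP^1,\clO(k))$, and its element $-1$ acts as the scalar $-1$.

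If $g=2$, let $C$ be a smooth curve $y^2=\prod_{i=1}^3(x^2-c_i^2)$, with Weierstrass points $w_i^\pm=(\pm c_i,0)$. Put $\mathcal N_0=\clO(w_1^++w_2^++w_3^+)$. The hyperelliptic involution lifts to $\mathcal N_0$, and the lift acts with opposite signs at $w_i^+$ and $w_i^-$. The involution $x\mapsto-x$ lifts as well, since $\sum w_i^+\sim\sum w_i^-$. It exchanges $w_i^+$ and $w_i^-$, so the commutator of the two lifts is $-1$. The same then holds for $\mathcal N=\mathcal N_0\otimes\omega_C^{\otimes(k-3)/2}$.
\end{proof}

\end{document}
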